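\documentclass[preprint,1p,authoryear,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newdefinition{remark}{Remark}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Prony's problem in several variables: universal interpolation
  spaces of minimal dimension}
\author{Claude}
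\date{Autonomous unpublished manuscript}

\begin{abstract}
  A polynomial space is universal of order $N$ if it permits
  interpolation at any $N$ points in $s$ complex variables. For
  $s \ge 3$ we show that the minimal dimension of such a space is
  asymptotically $(s+1)N$ if interpolants have to stay bounded when
  points coalesce, asymptotically $2^{s-1}N$ if all ideal interpolation
  problems have to be solved, and of order $N \log N$ if the space has
  to be degree reducing. Correspondingly, with freely chosen but
  predetermined sampling points, Prony's problem needs asymptotically
  $2(s+1)N$ evaluations for stable recovery and $2^sN$ evaluations when
  multiplicities are admitted. The main tool is an asymptotically sharp
  bound for the dimension of the variety of Hankel matrices of rank
  $N$. It also gives the asymptotic value of the generic cactus rank of
  forms in any fixed number of at least four variables.
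\end{abstract}

\end{frontmatter}

\section{Introduction}
With multiplicities admitted, \emph{Prony's problem} in $s$ variables
asks for the recovery of an \emph{exponential polynomial}
\begin{equation}
  \label{eq:Prony}
  f(y) = \sum_{\omega \in \Omega} f_\omega(y) \, e^{\omega^T y}, \qquad
  y \in \RR^s,
\end{equation}
from finitely many of its values. Here $\Omega \subset \CC^s$ is a
finite set of frequencies and the $f_\omega$ are polynomials. The size
of $f$ is measured by its \emph{rank}, the dimension of the space
spanned by all its derivatives. In the classical case of an
\emph{exponential sum} the $f_\omega$ are nonzero constants and the rank
is $\#\Omega$. For $s=1$, sums with $N$ terms are determined by $2N$
equidistant values \citep{Prony}.

In several variables the number of values needed is less well
understood. \citet{Sauer} recovers exponential sums from
$O(N^2 \log^{s-1} N)$ values on the integer grid, and observes that about
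$2^s N$ values suffice for frequencies in generic position. For purely
imaginary frequencies, \citet{DKP} give a predetermined set of
$O(N \log^{s-1} N)$ integer points; see \citep{KS} for exponential
polynomials. The method of \citet{CuytLee} uses $(s+1)N$ values when
certain collisions and cancellations do not occur.

The algebraic core of the matter, as identified by \citet{Sauer}, is
\emph{universal interpolation}: one space has to permit interpolation at
every set of $N$ points. He proves that the hyperbolic cross
\[
\Upsilon_N = \{ \alpha \in \NN_0^s : (\alpha_1+1) \cdots (\alpha_s+1) \le N \}
\]
gives the smallest degree reducing universal space that is spanned by
monomials. He also recalls the classical problem of finding the minimal
dimension without these restrictions. For continuous functions this is
the problem of $N$--regular maps \citep{Borsuk}. Topology gives the lower
bound $s(N-1)+1$ for prime $N$ \citep{BCLZ}. On bounded domains,
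\citet{BJJM} construct polynomial spaces of dimension $(s+1)(N-1)$, and
of dimension $s(N-1)+1$ if $s \le 2$ or $N \le 9$; the cases $N = 10,11$
were added by \citet{JK}. \citet{BJJM} conjecture that $s(N-1)+1$ is
always the minimum for continuous complex functions.

This paper determines the minimal dimension, among all polynomial spaces
and not only monomial ones, under each of three natural requirements. Fix
a nonempty open set $U \subset \CC^s$ of admissible points, and let
$\mu_L$ be the minimal dimension of a universal space of order $N$ on
$U$. Let $\mu_S$ be the minimum among \emph{stable} spaces, whose
interpolants stay bounded when points coalesce, and $\mu_I$ the minimum
among spaces that solve all \emph{ideal} interpolation problems with at
most $N$ conditions; see Definition~\ref{D:Universal}. Constants in
$O(\cdot)$ depend on $s$ only.

\begin{thm}\label{T:Main}
  We have $s(N-1)+1 \le \mu_L \le \mu_S \le \mu_I$. Moreover,
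  \begin{enumerate}
  \item if $s \le 2$ and $U$ is bounded, these four numbers are equal,
  \item if $s \ge 3$, then
    \[
    \begin{array}{rcccl}
      (s+1)N - O(N^{1-1/s}) & \le & \mu_S & \le & (s+1)N, \\[2pt]
      2^{s-1}N - O(N^{1-1/s}) & \le & \mu_I & \le & 2^{s-1}N.
    \end{array}
    \]
  \end{enumerate}
\end{thm}

\noindent
The essential new statements are the lower bound for $\mu_S$ and the
upper bound for $\mu_I$. From three variables on, stable spaces thus
cannot reach the conjectured dimension for large $N$, and the plain
parameter count is asymptotically optimal for them. The upper bound in
part~1 is due to \citet{BJJM} and receives a new proof.

Degree reduction costs exactly one logarithm, whereas
$\#\Upsilon_N$ grows like $N \log^{s-1} N$. Let $\mu_R$ be the minimal
dimension of a degree reducing universal space of order $N$ on $\CC^s$.

\begin{thm}\label{T:DegRed}
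  For $s = 2$ we have $\mu_R = \#\Upsilon_N$. For all $s \ge 2$,
  \[
  \frac{s-1}{2} \, N \log N - O(N) \le \mu_R \le s(s+1) \, N \log (N+1).
  \]
\end{thm}

\noindent
The consequences for Prony's problem are stated in
Theorem~\ref{T:Recovery}. In particular, the number $2^sN$ that appears
in \citep{Sauer} for generic frequencies turns out to be the asymptotic
worst case complexity of the problem with multiplicities.

The results have two limitations. First, for $s \ge 3$ we do not
determine $\mu_L$ itself. We show that a universal space which is
substantially smaller than $(s+1)N$ must contain a large solution space
of a differential equation of bounded order, but we cannot exclude that
such spaces exist. Second, the optimal spaces and sampling sets come from
generic choices. The sampling points lie on a sufficiently fine grid or
in $\RR^s$, not on the integer grid, and no algorithm is claimed.

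Section~\ref{sec:Hankel} fixes the notation and bounds the dimension of
the variety of Hankel matrices of given rank. Theorems~\ref{T:Main} and
\ref{T:DegRed} are proved in Sections~\ref{sec:Universal} and
\ref{sec:DegRed}. Section~\ref{sec:Recovery} returns to Prony's problem
and Section~\ref{sec:Cactus} treats minimal extensions of moments. An
appendix, Section~\ref{sec:Appendix}, constructs the point clusters
behind the lower bound for $\mu_S$.

\section{Hankel matrices of finite rank}
\label{sec:Hankel}
We write $\Pi = \CC[x_1,\dots,x_s]$ and $\Gamma = \NN_0^s$, with unit
multiindices $\epsilon_1,\dots,\epsilon_s$. By $\Pi_n$ and $\Pi_n^0$ we
denote the polynomials of total degree at most $n$ and the forms of
degree $n$, and $r_n := \dim \Pi_n = \binom{n+s}{s}$. A prime marks the
dual space.

A functional $\lambda \in \Pi'$ has the \emph{Hankel matrix}
$[ \lambda(x^{\alpha+\beta}) : \alpha,\beta \in \Gamma ]$, whose kernel is
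the ideal
\[
I_\lambda := \{ p \in \Pi : \lambda(pq) = 0 \mbox{ for all } q \in \Pi \}.
\]
We call $\rank \lambda := \dim \Pi/I_\lambda$ the \emph{rank} and the
zero set of $I_\lambda$ the \emph{spectrum} of $\lambda$. By the
multivariate Kronecker theorem, cf. \citep{Mourrain}, the functionals of
finite rank are precisely the finite sums
$\lambda = \sum_{\omega \in \Omega} \delta_\omega \circ f_\omega(\partial)$,
with point evaluations $\delta_\omega$ and nonzero polynomials
$f_\omega$. The spectrum is $\Omega$ and the ranks of the summands add up
to $\rank \lambda$. Furthermore,
\[
f_\lambda(y) := \lambda \big( e^{y^T x} \big)
= \sum_{\alpha \in \Gamma} \lambda(x^\alpha) \frac{y^\alpha}{\alpha!}
\]
is the exponential polynomial \eqref{eq:Prony} and has the same rank as
$\lambda$. A linear combination of at most $N$ point evaluations will be
called an \emph{$N$--point measure}.

Recall that an ideal $I$ of codimension at most $N$ satisfies
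$\Pi_{N-1} + I = \Pi$, and that it contains all monomials of degree $N$
if it has no zero other than the origin. So a nonzero functional of rank
at most $N$ does not vanish on $\Pi_{N-1}$. Two closed algebraic cones in
$\Pi_{N-1}'$ will be used throughout.

\begin{definition}
  By $\cL_N$ we denote the set of functionals of rank at most $N$ with
  spectrum contained in $\{0\}$. They vanish on all monomials of degree
  $\ge N$ and are identified with their restrictions to $\Pi_{N-1}$. By
  $\cS_N$ we denote the closure of the set of restrictions to $\Pi_{N-1}$
  of all $N$--point measures.
\end{definition}

\noindent
Counting points and weights gives $\dim \cS_N \le (s+1)N$. The cone
$\cL_N$ can be much larger, as the compressed algebras of
\citet{Iarrobino} show.

\begin{example}[Jets]\label{Ex:Jets}
  Let $\cJ_d(z)$ be the $r_d$--dimensional space spanned by the
  functionals $\delta_z \circ \partial^\alpha$, $|\alpha| \le d$. For
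  $\lambda \in \cJ_{2n+1}(0)$, every nonzero entry of the Hankel matrix
  has $|\alpha| \le n$ or $|\beta| \le n$. Hence all elements of
  $\cJ_{2n+1}(z)$ have rank at most $2r_n$. If $n$ is maximal with
  $2 r_n \le N$, then $N = 2n^s/s! + O(n^{s-1})$ and therefore
  \begin{equation}
    \label{eq:Jets}
    \dim \cJ_{2n+1}(z) = r_{2n+1} = 2^{s-1} N - O(N^{1-1/s}).
  \end{equation}
\end{example}

\noindent
The following theorem says that, to first order, no family of functionals
is larger than this linear one.

\begin{thm}\label{T:Dim}
  For all $s,N \ge 1$ we have $\dim \cL_N \le 2^{s-1}(N-1)+1$.
\end{thm}

\begin{proof}
  Let $\preceq$ be the graded lexicographic order in which $d\epsilon_1$
  is the largest multiindex of length $d$, and consider the ideals
  \[
  J_\beta := \Span \{ x^\alpha : \alpha \succeq \beta \}, \qquad
  J_\beta^+ := \Span \{ x^\alpha : \alpha \succ \beta \}, \qquad
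  \beta \in \Gamma.
  \]
  Let $Z$ be an irreducible component of $\cL_N$, and let $d$ be the
  largest degree of a monomial on which some element of $Z$ does not
  vanish. The component $Z$ is a cone, and it is invariant under linear
  changes of variables because $GL_s(\CC)$ is connected. Since powers of
  linear forms span $\Pi_d^0$, some element of $Z$ does not vanish on
  $x_1^d$.

  We can therefore choose a smooth point $\lambda$ of $Z$ with
  $\lambda(x_1^d) \ne 0$ near which, on $Z$, the ranks of the bilinear
  form $B(p,q) := \lambda(pq)$ on $J_\beta \times J_\beta$ and on
  $J_\beta \times J_\beta^+$ are constant for all $\beta$. Only
  monomials of degree $<N$ matter, so these are finitely many generic
  conditions. Let $T$ be the tangent space of $Z$ at $\lambda$. If $p$
  belongs to the left and $q$ to the right kernel of one of these forms,
  then
  \begin{equation}
    \label{eq:Tangent}
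    \eta(pq) = 0, \qquad \eta \in T.
  \end{equation}
  Indeed, along a curve $\lambda_t$ in $Z$ with $\lambda_0 = \lambda$ and
  tangent $\eta$ the rank is constant, so $q$ extends to a differentiable
  family $q_t$ of right kernel elements. Differentiating
  $\lambda_t(p q_t) = 0$ at $t=0$ gives \eqref{eq:Tangent}.

  Now let $j_\beta \in \{0,1,2\}$ be the rank of $B$ on
  $J_\beta \times J_\beta$ minus its rank on
  $J_\beta^+ \times J_\beta^+$, and let $n_i$ be the number of $\beta$
  with $j_\beta = i$. The sum of the $j_\beta$ telescopes, hence
  \begin{equation}
    \label{eq:Jumps}
    n_1 + 2 n_2 = \rank \lambda \le N.
  \end{equation}
  The rank of a symmetric matrix grows by two if the matrix is bordered
  symmetrically by a row outside its row space. Thus, if
  $j_\beta \le 1$, there is a polynomial
  \[
  p \in x^\beta + J_\beta^+ \qquad \mbox{with} \qquad B(p,J_\beta^+) = 0,
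  \]
  and if $j_\beta = 0$, then also $B(p,p) = 0$.

  The polynomial $p$ is in the left kernel of $B$ on
  $J_\beta \times J_\beta^+$. For $\gamma \in \Gamma \setminus \{0\}$ we
  have $x^\gamma J_\beta \subset J_\beta^+$, so that
  $B(q,x^\gamma p) = B(p,x^\gamma q) = 0$ for all $q \in J_\beta$. In
  other words, $x^\gamma p$ is in the right kernel. If $j_\beta = 0$,
  then $p$ is in both kernels of $B$ on $J_\beta \times J_\beta$. By
  \eqref{eq:Tangent},
  \begin{equation}
    \label{eq:Squares}
    \eta(x^\gamma p^2) = 0, \quad \eta \in T, \qquad
    \mbox{if $j_\beta = 0$, or if $j_\beta = 1$ and $\gamma \ne 0$.}
  \end{equation}

  Call the largest $\alpha$ with $\eta(x^\alpha) \ne 0$ the \emph{leading
  exponent} of $\eta \in T \setminus \{0\}$. Exactly $\dim T$ leading
  exponents occur. Write one of them as $\alpha = 2\beta + \gamma$ with
  $\gamma \in \{0,1\}^s$. If $j_\beta \le 1$, then
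  $x^\gamma p^2 \in x^\alpha + J_\alpha^+$, and so
  $\eta(x^\gamma p^2) = \eta(x^\alpha) \ne 0$. Comparison with
  \eqref{eq:Squares} shows that all leading exponents belong to
  \[
  E := \{ 2\beta + \gamma : j_\beta = 2, \ \gamma \in \{0,1\}^s \}
  \cup \{ 2\beta : j_\beta = 1 \}, \qquad \#E = 2^s n_2 + n_1.
  \]
  If $n_1 \ge 1$, then \eqref{eq:Jumps} yields
  $\dim Z \le 2^{s-1}(N-n_1) + n_1 \le 2^{s-1}(N-1)+1$.

  Suppose that $n_1 = 0$. Since $Z$ is a cone, $\lambda$ belongs to $T$,
  and its leading exponent is $d \epsilon_1$. Hence $j_\beta = 2$ for
  $\beta = \lfloor d/2 \rfloor \epsilon_1$. The $2^s-s-1$ elements
  $2\beta+\gamma \in E$ with $|\gamma| \ge 2$ have length greater than
  $d$ and cannot be leading exponents. As $2^{s-1} \ge s$, we get
  $\dim Z \le 2^{s-1}N - (2^s-s-1) \le 2^{s-1}(N-1)+1$.
\end{proof}

\begin{corollary}\label{C:Dim}
  For $s \ge 3$, the nonzero functionals of rank at most $N$ are
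  parametrized, with polynomial moments, by finitely many varieties of
  dimension at most $2^{s-1}N$.
\end{corollary}

\begin{proof}
  Such a functional is a sum of translates of functionals
  $\lambda_i \in \cL_{N_i} \setminus \{0\}$ to distinct points
  $\omega_i$, where $\sum_i N_i \le N$. Each pair $(\omega_i,\lambda_i)$
  ranges over a variety of dimension at most
  $s + 2^{s-1}(N_i-1)+1 \le 2^{s-1}N_i$.
\end{proof}

\begin{remark}
  The ideals $I_\lambda$ of codimension $N$ are the Gorenstein ideals,
  and each arises from an $N$--dimensional set of functionals.
  Theorem~\ref{T:Dim} therefore bounds the dimension of the Gorenstein
  locus of the punctual Hilbert scheme by $(2^{s-1}-1)(N-1)$. For $s=2$
  this is the value found by \citet{Briancon}. This dimension governs the
  constructions of \citet{BJJM} and \citet{JK}, who compute it for small
  $N$.
\end{remark}

\noindent
Two standard lemmas turn dimension bounds into interpolation spaces.

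\begin{lemma}\label{L:Cut}
  Let $V$ be a finite dimensional space and $\cC \subset V'$ a closed
  algebraic cone. Suppose that $G \subset V$ contains, for any finitely
  many nonzero functionals, an element on which none of them vanishes.
  Then $G$ has a subset of at most $\dim \cC$ elements that is
  annihilated by no nonzero element of $\cC$.
\end{lemma}

\begin{proof}
  If $\cC \ne \{0\}$, choose a nonzero point on each irreducible
  component, and $g \in G$ on which none of these points vanishes. The
  cone $\{ \lambda \in \cC : \lambda(g) = 0 \}$ has smaller dimension,
  and we proceed by induction.
\end{proof}

\begin{lemma}\label{L:Compact}
  Let $\lambda_n \ne 0$ be functionals of rank at most $N$ whose spectra
  lie in one bounded set. After rescaling and passing to a subsequence,
  there is a functional $\lambda \ne 0$ of rank at most $N$ such that
  $\lambda_n \to \lambda$ pointwise on $\Pi$ and
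  $f_{\lambda_n} \to f_\lambda$ pointwise on $\RR^s$. Every point of the
  spectrum of $\lambda$ is a limit of points of the spectra of the
  $\lambda_n$.
\end{lemma}

\begin{proof}
  List the spectrum of $\lambda_n$ with multiplicities, and with
  repetitions if necessary, as $z_{n,1},\dots,z_{n,N}$. The
  Cayley--Hamilton theorem for multiplication by $p$ on
  $\Pi/I_{\lambda_n}$ gives
  \begin{equation}
    \label{eq:CH}
    \prod_{j=1}^N \big( p - p(z_{n,j}) \big) \in I_{\lambda_n}, \qquad
    p \in \Pi.
  \end{equation}
  For $p = x_i$ this is a monic recurrence of order $N$, with bounded
  coefficients, for the moments. Scale $\lambda_n$ so that the maximum of
  $|\lambda_n(x^\alpha)|$ over $\alpha \in \{0,\dots,N-1\}^s$ is $1$. Then
  $|\lambda_n(x^\alpha)| \le C^{|\alpha|}$ with $C$ independent of $n$.
  Pass to a subsequence along which all moments and all $z_{n,j}$
  converge. The limit $\lambda$ is nonzero, its Hankel minors of order
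  $N+1$ vanish, and $f_{\lambda_n} \to f_\lambda$ by dominated
  convergence. Finally, \eqref{eq:CH} persists in the limit for every
  $p$, which locates the spectrum.
\end{proof}

\section{Universal interpolation spaces}
\label{sec:Universal}
We now make the three notions of Theorem~\ref{T:Main} precise.

\begin{definition}\label{D:Universal}
  A finite dimensional space $\cP \subset \Pi$ is called, of order $N$ on
  $U$,
  \begin{enumerate}
  \item \emph{universal} if for each $q \in \Pi$ and each $X \subset U$
    with $\#X \le N$ some $p \in \cP$ agrees with $q$ on $X$,
  \item \emph{stable} if, in addition, for each $q$ and each compact
    $K \subset U$ the interpolants for all such $X \subset K$ can be
    taken from one bounded subset of $\cP$,
  \item \emph{ideal universal} if $\cP + I = \Pi$ for every ideal $I$ of
    codimension at most $N$ whose zeros lie in $U$.
  \end{enumerate}
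\end{definition}

\begin{lemma}\label{L:Dual}
  The space $\cP$ is universal, stable or ideal universal, respectively,
  if and only if it is annihilated by no nonzero
  \begin{enumerate}
  \item $N$--point measure on $U$,
  \item pointwise limit of $N$--point measures on a compact subset of
    $U$,
  \item functional of rank at most $N$ with spectrum in $U$.
  \end{enumerate}
  In particular, $\mu_L \le \mu_S \le \mu_I$.
\end{lemma}

\begin{proof}
  The first statement is linear algebra. So is the third, once we note
  that $\lambda$ vanishes on an ideal $I$ if and only if
  $I \subset I_\lambda$.

  Let $\cP$ be stable and annihilated by $\lambda = \lim \nu_n$. Given
  $q$, choose bounded interpolants $p_n \in \cP$ on the supports of the
  $\nu_n$. Then $\lambda(q) = \lim \nu_n(p_n) = 0$, so $\lambda = 0$.

  Conversely, fix a norm on $\cP$. If
  $|\nu(q)| \le C \, \| \nu|_{\cP} \|$ for all measures $\nu$ on $X$,
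  then the Hahn--Banach theorem provides an interpolant of $q$ on $X$ of
  norm at most $C$. Hence, if $\cP$ is not stable, there are $q$ and
  $N$--point measures $\nu_n$ on a compact subset of $U$ with
  $|\nu_n(q)| > n \, \| \nu_n|_{\cP} \|$. The nonzero limit given by
  Lemma~\ref{L:Compact} annihilates $\cP$. The same lemma shows that the
  three classes of functionals are nested.
\end{proof}

\noindent
For holomorphic functions, the bound that topology gives for prime $N$
holds for all $N$, and for a simple reason.

\begin{proposition}\label{P:Krull}
  If no nonzero $N$--point measure on $U$ annihilates all of the
  holomorphic functions $g_1,\dots,g_M$, then $M \ge s(N-1)+1$.
\end{proposition}

\begin{proof}
  Fix $z \in U$. The measure
  $t \delta_z + \delta_{z_2} + \dots + \delta_{z_N}$ is zero only if
  $t = 1-N$ and all $z_j = z$. Thus the $M$ holomorphic functions
  $t g_i(z) + g_i(z_2) + \dots + g_i(z_N)$ of $s(N-1)+1$ variables have
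  an isolated common zero. This requires at least as many functions as
  variables.
\end{proof}

\noindent
From three variables on, a cluster of coalescing points can use almost all
of its parameters to imitate derivatives. The following statement is
proved in the appendix.

\begin{proposition}\label{P:Cluster}
  Let $s \ge 3$. There are integers $k_d \le r_d/(s+1) + O(d^{s-1})$,
  $d \ge 1$, with the following property. For every $z \in \CC^s$, every
  closed ball $B \subset \cJ_d(z)$ and all small $\tau > 0$ there are
  measures $\nu_\tau(\lambda)$, $\lambda \in B$, with $k_d$ distinct
  points and nonzero weights that depend continuously on $\lambda$. As
  $\tau \to 0$, the points tend to $z$ and
  $\nu_\tau(\lambda)(g) \to \lambda(g)$ for every entire function $g$,
  both uniformly in $\lambda \in B$.
\end{proposition}

\noindent
We can now prove Theorem~\ref{T:Main}. The upper bounds follow the scheme
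of \citet{BJJM}: avoid a cone of functionals and, if necessary, shrink
the domain.

\begin{proof}
  The chain of inequalities is Proposition~\ref{P:Krull} together with
  Lemma~\ref{L:Dual}.

  By Theorem~\ref{T:Dim} and Lemma~\ref{L:Cut} there is a space
  $\cP \subset \Pi_{N-1}$ of dimension at most $2^{s-1}(N-1)+1$ that is
  annihilated by no nonzero element of $\cL_N$. It is ideal universal on
  a small ball about the origin. Otherwise there would be annihilating
  functionals of rank at most $N$ whose spectra shrink to the origin,
  and Lemma~\ref{L:Compact} would produce a nonzero one in $\cL_N$. After
  a dilation the ball contains any given bounded set $U$. Since
  $2^{s-1} = s$ for $s \le 2$, this proves part~1.

  Let $s \ge 3$. Apply Lemma~\ref{L:Cut} with $V = G = \Pi_{N-1}$, first
  to $\cS_N$ and then to the closure of the set of restrictions of all
  functionals of rank at most $N$. By Corollary~\ref{C:Dim} the latter
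  cone has dimension at most $2^{s-1}N$. Nonzero functionals of rank at
  most $N$ have nonzero restrictions, so Lemma~\ref{L:Dual} gives
  $\mu_S \le (s+1)N$ and $\mu_I \le 2^{s-1}N$.

  For the lower bounds fix $z \in U$. A space of dimension less than
  $r_d$ is annihilated by a nonzero element of $\cJ_d(z)$. Hence
  Example~\ref{Ex:Jets} gives the bound for $\mu_I$, and
  Proposition~\ref{P:Cluster} gives $\mu_S \ge r_d$ whenever
  $k_d \le N$. Since $r_{d+1} - r_d = O(d^{s-1})$, we can choose such a
  $d$ with $r_d \ge (s+1)N - O(N^{1-1/s})$.
\end{proof}

\noindent
Without stability, the clusters still give the same asymptotic bound,
except for spaces of a very special kind.

\begin{thm}\label{T:PDE}
  Let $s \ge 3$ and $0 < \varepsilon < 1$. There is a number
  $d = d(s,\varepsilon)$ such that every universal space $\cP$ of order
  $N$ on $U$ with $\dim \cP \le (1-\varepsilon)(s+1)N$ has a subspace of
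  dimension at least $\varepsilon N/2$ that is annihilated by a nonzero
  linear differential operator of order at most $d$ with polynomial
  coefficients.
\end{thm}

\begin{proof}
  Choose $d$ with $(1-\varepsilon)(s+1) k_d / r_d \le 1 - \varepsilon/2$
  and set $\cP_0 := \cP$. As long as there is a point $z_i \in U$ such
  that $\cJ_d(z_i)$ imposes $r_d$ independent conditions on $\cP_{i-1}$,
  let $\cP_i \subset \cP_{i-1}$ be the subspace defined by these
  conditions. Suppose that the process stops at $\cP_m$, with basis
  $p_1,\dots,p_e$. Then the $r_d \times e$ matrix
  $[\partial^\alpha p_l]$ has rank less than $r_d$ on $U$, hence over the
  field of rational functions. A relation between its rows is an operator
  as required. If $m = 0$, then $e = \dim \cP \ge N$ and we are done.

  Let $m \ge 1$, and choose $w_1,\dots,w_e \in U$ such that the
  $\delta_{w_l}$ are independent on $\cP_m$. The points $z_i$ and $w_l$
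  are distinct, and
  \[
  R(\lambda_1,\dots,\lambda_m,b) :=
  \Big( \sum_i \lambda_i + \sum_l b_l \delta_{w_l} \Big) \Big|_{\cP},
  \qquad \lambda_i \in \cJ_d(z_i), \quad b \in \CC^e,
  \]
  is an isomorphism onto $\cP'$. On a product of closed balls about
  zero, define $R_\tau$ by replacing $\lambda_i$ with
  $\nu_\tau(\lambda_i)$. Then $R_\tau \to R$ uniformly, so
  $u \mapsto u - R^{-1} R_\tau(u)$ maps this product into itself for
  small $\tau$. Brouwer's theorem gives a zero of $R_\tau$, that is, a
  nonzero $(m k_d + e)$--point measure on $U$ that annihilates $\cP$.
  Hence $m k_d + e > N$. But $m r_d \le \dim \cP$ implies
  $m k_d \le (1-\varepsilon/2)N$, and so $e > \varepsilon N/2$.
\end{proof}

\section{Degree reducing spaces}
\label{sec:DegRed}
Following \citet{Sauer}, a universal space on $\CC^s$ is called
\emph{degree reducing} if the interpolant of $q$ can always be chosen of
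degree at most $\deg q$. This property can be tested one degree at a
time. Let $\cP_d^0 \subset \Pi_d^0$ consist of the homogeneous parts of
degree $d$ of the elements of $\cP \cap \Pi_d$, so that
$\dim \cP = \sum_d \dim \cP_d^0$, and put
\[
\cF_d := \left\{ \nu|_{\Pi_d^0} : \nu \mbox{ is an $N$--point measure
    with } \nu(\Pi_{d-1}) = 0 \right\}.
\]
Note that $\cF_d = \{0\}$ for $d \ge N$.

\begin{lemma}\label{L:Graded}
  The space $\cP$ is a degree reducing universal space of order $N$ if
  and only if, for every $d$, no nonzero element of $\cF_d$ annihilates
  $\cP_d^0$.
\end{lemma}

\begin{proof}
  The first property says that, for every $d$, an $N$--point measure
  which annihilates $\cP \cap \Pi_d$ annihilates $\Pi_d$. The second says
  the same for measures that already annihilate $\Pi_{d-1}$. They are
  equivalent by induction on $d$.
\end{proof}

\begin{lemma}\label{L:FdDim}
  We have $\dim \cF_d \le s(s+1)N/(d+s)$.
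\end{lemma}

\begin{proof}
  Split the variety of points and weights whose measures annihilate
  $\Pi_{d-1}$ into finitely many smooth pieces. It suffices to bound the
  rank of the differential of $\nu \mapsto \nu|_{\Pi_d^0}$ on each piece.
  At a given point, let $J$ be the ideal of polynomials that vanish with
  their gradients at the $N$ sites. The derivative of $\nu$ in a tangent
  direction annihilates both $\Pi_{d-1}$ and $J$. The rank is therefore
  at most
  \[
  h_d := \dim \Pi_d / \big( \Pi_{d-1} + J \cap \Pi_d \big).
  \]
  This is the number of elements of length $d$ in the lower set $E$ of
  standard exponents of $J$ for a graded term order, and
  $\#E \le (s+1)N$. Since $E$ is a lower set,
  \[
  j \, h_j = \sum_{\alpha \in E, \, |\alpha| = j} \ \sum_{i=1}^s \alpha_i
  \le \sum_{\beta \in E, \, |\beta| = j-1} \ \sum_{i=1}^s (\beta_i+1)
  = (j+s-1) \, h_{j-1}.
  \]
  Thus $h_j / \dim \Pi_j^0$ is nonincreasing in $j$, and
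  $\#E \ge h_d \, r_d / \dim \Pi_d^0 = h_d (d+s)/s$.
\end{proof}

\noindent
These two lemmas lead to the proof of Theorem~\ref{T:DegRed}.

\begin{proof}
  For each $d < N$, apply Lemma~\ref{L:Cut} to the closure of $\cF_d$,
  and let $\cP$ be the direct sum of the resulting spaces of forms. By
  Lemmas~\ref{L:Graded} and \ref{L:FdDim}, and since $s \ge 2$,
  \[
  \mu_R \le s(s+1) N \sum_{d=0}^{N-1} \frac{1}{d+s}
  \le s(s+1) N \log (N+1).
  \]

  Now let $\cP$ be any degree reducing universal space of order $N$. The
  measure $\frac{1}{d!} \sum_{i=0}^d (-1)^{d-i} \binom{d}{i} \delta_{iv}$
  annihilates $\Pi_{d-1}$ and agrees with $\delta_v$ on $\Pi_d^0$. Hence
  $\cF_d$ contains the restrictions of all $e$--point measures, where
  $e = \lfloor N/(d+1) \rfloor$. If $\sqrt{N} \le d+1 \le N$, then
  $1 \le e \le d+1$, and a nonzero $e$--point measure on the hyperplane
  $x_1 = 1$ is nonzero on $\Pi_d^0$. By Lemma~\ref{L:Graded} it does not
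  annihilate $\cP_d^0$, and Proposition~\ref{P:Krull} in $s-1$ variables
  gives
  \[
  \dim \cP_d^0 \ge (s-1) \Big( \frac{N}{d+1} - 2 \Big).
  \]
  Summation over these $d$ proves the lower bound.

  Finally, let $s = 2$. We have $\mu_R \le \#\Upsilon_N$ by
  \citep{Sauer}. For $d < N$, let $r \le (d+2)/2$ be the largest integer
  with $r(d+2-r) \le N$. Then $\Upsilon_N$ has exactly
  $\min \{ 2r,d+1 \}$ elements of length $d$. This is also the dimension
  of the closed cone $\Sigma$ of functionals on $\Pi_d^0$ that annihilate
  the multiples of some nonzero form of degree $r$, that is, of the cone
  over the $r$th secant variety of the rational normal curve. A space of
  smaller dimension is annihilated by a nonzero element of $\Sigma$. By
  Lemma~\ref{L:Graded}, it therefore suffices to show that
  $\Sigma \subset \cF_d$.

  Extend $\varphi \in \Sigma \setminus \{0\}$ by zero to the forms of all
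  other degrees. By Sylvester's theorem, cf. \citep[Section~1.3]{IK},
  $I_\varphi$ is generated by two coprime forms $g_1,g_2$ of degrees
  $a \le b$ with $a+b = d+2$. Here $a \le r$, so $ab \le N$. A generic
  fiber $X$ of $(g_1,g_2) : \CC^2 \to \CC^2$ has $ab$ points. The ideal
  of leading forms of the polynomials vanishing on $X$ contains
  $I_\varphi$, and both have codimension $ab$, so they coincide. Hence
  $\varphi$ annihilates every element of $\Pi_d$ that vanishes on $X$. It
  therefore agrees on $\Pi_d$ with a measure on $X$, which shows that
  $\varphi \in \cF_d$.
\end{proof}

\begin{remark}
  In two variables, monomials are thus optimal among all degree reducing
  spaces. This does not conflict with the four dimensional space
  $\Span \{ 1,x_1,x_2,x_1^2+x_2^2 \}$ mentioned in \citep{Sauer} for
  $N=3$. That space is universal for real points, but fails for three
  points on the complex line $x_2 = i x_1$.
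\end{remark}

\section{Minimal recovery}
\label{sec:Recovery}
We return to \eqref{eq:Prony}, with frequencies in $U$. The sampling set
$A \subset \RR^s$ may depend on $N$ and $U$, but not on $f$.

\begin{definition}
  Let $e_L$ and $e_I$ be the least size of a set $A$ such that the values
  on $A$ determine every exponential sum, respectively every exponential
  polynomial, of rank at most $N$. Let $e_S$ be the least size of a set
  $A$ such that for every $y \in \RR^s$ there is a constant $C_y$ with
  \[
  |f(y) - g(y)| \le C_y \max_{a \in A} |f(a) - g(a)|
  \]
  for all exponential sums $f,g$ of rank at most $N$.
\end{definition}

\begin{thm}\label{T:Recovery}
  Let $U$ be bounded.
  \begin{enumerate}
  \item If $s \le 2$, then $e_L = e_S = e_I = s(2N-1)+1$.
  \item If $s \ge 3$, then
    \[
    \begin{array}{rcccl}
      2(s+1)N - O(N^{1-1/s}) & \le & e_S & \le & 2(s+1)N, \\[2pt]
      2^s N - O(N^{1-1/s}) & \le & e_I & \le & 2^s N.
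    \end{array}
    \]
  \end{enumerate}
  The upper bounds hold with subsets of the grid $h\Gamma$ for all small
  $h > 0$. For $s \ge 3$ the bounds for $e_I$ also hold for $U = \CC^s$,
  with sampling points in $\RR^s$.
\end{thm}

\begin{proof}
  We begin with the upper bounds. Let $\cC$ be $\cL_{2N}$ in the case of
  $e_I$, and $\cL_{2N} \cap \cS_{2N}$ in the case of $e_S$. For nonzero
  $\lambda \in \cC$, the function $f_\lambda$ is a nonzero polynomial,
  and $f_\lambda(a)$ is the value of $\lambda$ on the Taylor polynomial
  of degree $2N-1$ of $e^{a^Tx}$. Since $\Gamma$ is Zariski dense,
  Lemma~\ref{L:Cut} gives a set $A \subset \Gamma$ with
  $\#A \le \dim \cC$ on which no such $f_\lambda$ vanishes.

  Let $\cK_\rho$ be the set of functionals of rank at most $2N$ with
  spectrum in the closed ball of radius $\rho$ about the origin. In the
  case of $e_S$ we also require that their restrictions belong to
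  $\cS_{2N}$. By Lemma~\ref{L:Compact} there is a $\rho > 0$ such that
  $f_\lambda$ does not vanish on $A$ for any nonzero
  $\lambda \in \cK_\rho$. Since $\cK_\rho$ is closed under the limits in
  that lemma, a second application gives
  \[
  |f_\lambda(y)| \le C_y \max_{a \in A} |f_\lambda(a)|, \qquad
  \lambda \in \cK_\rho.
  \]
  If $f,g$ are two functions of the class under consideration and $hU$
  lies in the ball of radius $\rho$, then $(f-g)(h \, \cdot) = f_\lambda$
  with $\lambda \in \cK_\rho$. So $hA$ has the required property. Its
  size is at most $2^{s-1}(2N-1)+1$ by Theorem~\ref{T:Dim}, and in the
  case of $e_S$ also at most $2(s+1)N$.

  For the lower bounds, note that $e_L \le \min \{ e_S,e_I \}$ and that
  every sum with at most $2N$ terms is a difference of two sums with at
  most $N$ terms. Proposition~\ref{P:Krull}, applied to the functions
  $e^{a^Tx}$, $a \in A$, gives $e_L \ge s(2N-1)+1$.

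  Let $s \ge 3$ and $z \in U$. If $k_d \le 2N$ and $\#A < r_d$, then
  $f_\lambda$ vanishes on $A$ for some nonzero $\lambda \in \cJ_d(z)$. By
  Proposition~\ref{P:Cluster}, $f_\lambda$ is a pointwise limit of sums
  with at most $2N$ terms, so no constant $C_y$ exists at a point $y$
  with $f_\lambda(y) \ne 0$. Hence $e_S \ge r_d$, which is the claimed
  bound.

  Next, take $z' \in U \setminus \{z\}$ and $2r_n \le N$. If
  $\#A < 2 r_{2n+1}$, there are $\lambda \in \cJ_{2n+1}(z)$ and
  $\lambda' \in \cJ_{2n+1}(z')$, not both zero, such that $f_\lambda$ and
  $f_{\lambda'}$ agree on $A$. These functions are different and have
  rank at most $N$. The bound for $e_I$ follows from \eqref{eq:Jets}.

  For $U = \CC^s$ we use the argument for generic experiments of
  \citet{Sontag}. By Corollary~\ref{C:Dim}, the nonzero exponential
  polynomials of rank at most $2N$ form finitely many holomorphic
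  families of dimension at most $2^sN$. The parameters of those that
  vanish at given points form an analytic set with countably many
  irreducible components. Choose one function from each component. Their
  real zero sets have measure zero, so there is a point of $\RR^s$ at
  which none of them vanishes, and adding this point lowers the
  dimension. After $2^sN$ steps the remaining parameter set has dimension
  at most zero. It is invariant under multiplication of the functions by
  nonzero scalars, and hence empty.
\end{proof}

\begin{remark}
  The proof of the lower bound for $e_I$ applies to arbitrary
  predetermined linear measurements. Point evaluations are therefore
  asymptotically optimal among all such measurements.
\end{remark}

\section{Minimal extensions}
\label{sec:Cactus}
A companion of Prony's problem is to extend given moments of degree at
most $d$ to a Hankel matrix of least rank. After homogenization, a
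functional on $\Pi_d$ is a functional on the forms of degree $d$ in $s+1$
variables, or dually a form of degree $d$. Its \emph{cactus rank} is the
least length of a finite subscheme of projective space whose ideal it
annihilates in degree $d$. For schemes in the affine chart, the least
length is the least rank of an extension to $\Pi$.

\citet{BR} showed that the cactus rank is at most
$2 r_{\lfloor d/2 \rfloor}$, by the extension of Example~\ref{Ex:Jets}.
For generic data, the largest Hankel submatrix that is completely known
gives only half of this as a lower bound. Our dimension bound closes this
gap asymptotically.

\begin{corollary}
  For $s \ge 3$, the cactus rank of a generic form of degree $d$ in $s+1$
  variables is at least $2^{1-s} \binom{d+s}{s}$. Consequently, the
  generic and the maximal cactus rank are both
  \[
  2^{1-s} \binom{d+s}{s} + O(d^{s-1}).
  \]
\end{corollary}

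\begin{proof}
  Projective transformations arbitrarily close to the identity move a
  finite scheme into the affine chart. Hence every form of cactus rank at
  most $N$ lies in the closure of the set of restrictions to $\Pi_d$ of
  functionals of rank at most $N$. By Corollary~\ref{C:Dim}, this closure
  is a proper subvariety if $2^{s-1}N < r_d$. The second claim follows
  since $2 r_{\lfloor d/2 \rfloor} = 2^{1-s} r_d + O(d^{s-1})$.
\end{proof}

\section{Appendix: Regular null measures}
\label{sec:Appendix}
It remains to prove Proposition~\ref{P:Cluster}. For a finite set
$E \subset \Gamma$, let $\Pi_E$ be the span of the monomials with
exponents in $E$, and consider the moment map
\[
\Phi_E(\theta) := \big( \Phi_\alpha(\theta) : \alpha \in E \big), \qquad
\Phi_\alpha(\theta) := \sum_{j=1}^k c_j z_j^\alpha, \qquad
\theta = (c_j,z_j)_{j=1}^k.
\]

\begin{definition}
  A measure $\sum_{j=1}^k c_j \delta_{z_j}$ with distinct points and
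  nonzero weights is a \emph{regular null measure} for $E$, or for
  $\Pi_E$, if it annihilates $\Pi_E$ and no nonzero $p \in \Pi_E$
  vanishes with its gradient at all $z_j$. Equivalently, $\theta$ is a
  zero of $\Phi_E$ at which the differential is surjective.
\end{definition}

\noindent
The property passes to subsets of $E$. \citet{BM} use the corresponding
regular decompositions of zero to bound the rank of three--way tensors.
Our starting point is a subset of a natural lattice of \citet{ChungYao},
modeled on compressed Gorenstein point sets in three variables.

\begin{lemma}\label{L:Three}
  For $s=3$ and odd $n \ge 5$, there is a regular null measure for
  $\Pi_{n-4}$ with $n(n^2-1)/24$ points.
\end{lemma}

\begin{proof}
  Identify $\CC^3$ with the set of monic cubic polynomials in one
  variable $t$. Fix distinct numbers $t_1,\dots,t_n$, and let $\ell_i$ be
  the affine function given by evaluation at $t_i$. For a triple
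  $I \subset \{1,\dots,n\}$ let $z_I$ be the point
  $\prod_{i \in I} (t-t_i)$, and for any index set $S$ put
  $P_S := \prod_{i \notin S} \ell_i$. Then $P_S(z_I) \ne 0$ if and only
  if $I \subset S$. Hence the $P_I$ form a basis of $\Pi_{n-3}$, and only
  the zero element of $\Pi_{n-3}$ vanishes at all $z_I$. The same argument
  for $n-1$ indices shows that the $P_K$ with $\#K = 4$ span $\Pi_{n-4}$.

  Regard the indices as the vertices of a regular $n$--gon. Let
  $w(i,j,k)$ be the winding number of the oriented triangle $ijk$ about
  the center, and call a triple \emph{central} if $w \ne 0$. With
  $V(\cdot)$ denoting the Vandermonde determinant of the respective
  $t_i$, put
  \[
  \nu := \sum_{I \ {\rm central}} c_I \, \delta_{z_I}, \qquad
  c_I := \frac{w(i,j,k)}{V(i,j,k) \, P_I(z_I)}, \quad I = \{i,j,k\}.
  \]
  The weight $c_I$ does not depend on the ordering of $I$. For
  $K = \{i,j,k,l\}$ we have $P_K = P_I/\ell_l$ and
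  $V(i,j,k) \, \ell_l(z_I) = V(i,j,k,l)$. Therefore
  \[
  \nu(P_K) = \frac{w(i,j,k) - w(i,j,l) + w(i,k,l) - w(j,k,l)}{V(i,j,k,l)}
  = 0,
  \]
  because the oriented edges of the four triangles cancel. So $\nu$
  annihilates $\Pi_{n-4}$.

  The \emph{length} $u \le (n-1)/2$ of a chord $ij$ is the number of
  sides in its shorter arc. Of the remaining vertices $k$, exactly $u$
  give a central triple and $u-1$ lie in the shorter arc. For the other
  $n-2u-1$, one of the chords $ik$, $jk$ is longer than $ij$. In
  particular, the number of central triples is
  $\frac{n}{3} \sum_{u} u = n(n^2-1)/24$.

  Suppose that $p \in \Pi_{n-4}$ vanishes with its gradient at all
  central $z_I$. We claim that $p$ vanishes on each line
  $\ell_i = \ell_j = 0$, and argue by descending induction on the length
  $u$ of $ij$. On this line $p$ has $u$ double zeros and, by the
  induction hypothesis, $n-2u-1$ further zeros. These are $n-1 > \deg p$
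  zeros, which proves the claim. Thus $p$ vanishes at all $z_I$, and
  $p = 0$.
\end{proof}

\noindent
The next two lemmas raise the number of variables. The new variable is
called $v$.

\begin{lemma}\label{L:Raise}
  Suppose that $\Pi_d$ in $s$ variables has a regular null measure with
  $k$ points, and let $b \in \NN_0$. Then
  \[
  \{ (\alpha,a) \in \NN_0^{s+1} : |\alpha| \le d, \ b \le a \le b+s+1 \}
  \]
  has a regular null measure with $(s+1)k$ points, all with $v \ne 0$.
\end{lemma}

\begin{proof}
  Let $\sum_j c_j \delta_{z_j}$ be the given measure, and put $u_0 := 0$
  and $u_i := \tau \epsilon_i$, $i = 1,\dots,s$. The values and first
  derivatives at the $z_j$ span $\Pi_d'$, and so do the values and
  difference quotients for a small $\tau \ne 0$. Hence no nonzero element
  of $\Pi_d$ vanishes at all $z_j + u_i$.

  The measure $\sum_{i=0}^s \sum_j c_j \delta_{(z_j+u_i, \, i+1)}$
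  annihilates the space in question, because $\Pi_d$ is translation
  invariant. Suppose that an element $v^b p(x,v)$ of this space vanishes
  with its gradient at all these points. Then so does $p$, and regularity
  gives $p(\cdot,i+1) = 0$ for $i = 0,\dots,s$. Thus
  $p = q(x) \prod_{i=0}^s (v-i-1)$ with $q \in \Pi_d$. The vanishing of
  $\partial p / \partial v$ now gives $q(z_j+u_i) = 0$ for all $i,j$, and
  so $q = 0$.
\end{proof}

\noindent
Such slabs can be stacked by a degeneration of the type used for secant
varieties by \citet{Draisma}.

\begin{lemma}\label{L:Glue}
  Let $E_1,E_2 \subset \NN_0^{s+1}$ be such that the last exponent is
  less than $b$ on $E_1$ and at least $b$ on $E_2$. Suppose that they
  have regular null measures with $k'$ and $k''$ points, the points of
  the second having $v \ne 0$. Then $E_1 \cup E_2$ has a regular null
  measure with $k'+k''$ points.
\end{lemma}

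\begin{proof}
  Let $\theta_1,\theta_2$ vary near the two given measures. In
  $\theta_1$, multiply the last coordinates by $\tau^2$ and the weights
  by $\tau^{1-2b}$. For $\tau \ne 0$, the sum of the two measures
  annihilates $\Pi_{E_1 \cup E_2}$ if and only if
  \begin{align*}
    \Phi_\alpha(\theta_1) + \tau^{2(b-\alpha_{s+1})-1}
    \Phi_\alpha(\theta_2) & = 0, \qquad \alpha \in E_1, \\
    \tau^{2(\alpha_{s+1}-b)+1} \Phi_\alpha(\theta_1) +
    \Phi_\alpha(\theta_2) & = 0, \qquad \alpha \in E_2.
  \end{align*}
  All powers of $\tau$ are positive. For $\tau = 0$, the given measures
  therefore solve this system with surjective differential. By the
  implicit function theorem, there is a nearby solution with surjective
  differential for small $\tau \ne 0$. Its weights are nonzero and its
  points are distinct.
\end{proof}

\noindent
We can now complete the proof of Proposition~\ref{P:Cluster}.

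\begin{proof}
  Let $\kappa_s(d)$ be the least number of points of a regular null
  measure for $\Pi_d$ in $s$ variables. Lemma~\ref{L:Three} gives
  $\kappa_3(d) \le (d+5)^3/24$. The multiindices of length at most $d$ in
  $s+1$ variables are covered by the slabs of Lemma~\ref{L:Raise} with
  $b = j(s+2)$ and degree $d-b$. By Lemma~\ref{L:Glue},
  \[
  \kappa_{s+1}(d) \le (s+1) \sum_{0 \le j \le d/(s+2)}
  \kappa_s \big( d - j(s+2) \big).
  \]
  Induction on $s \ge 3$ yields
  \[
  k_d := \kappa_s(d) \le \frac{d^s}{(s+1)!} + O(d^{s-1})
  = \frac{r_d}{s+1} + O(d^{s-1}).
  \]

  We may assume that $z = 0$. Let $\theta_0$ be a regular null measure
  for $\Pi_d$ with $k_d$ points. Near the origin, the moment map has a
  holomorphic right inverse $\sigma$ with $\sigma(0) = \theta_0$. For
  $\lambda \in B$ and small $\tau > 0$ put
  \[
  (c_j,z_j)_j := \sigma \Big( \tau^{d+1/2-|\alpha|} \lambda(x^\alpha) :
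  |\alpha| \le d \Big), \qquad
  \nu_\tau(\lambda) := \tau^{-d-1/2} \sum_j c_j \, \delta_{\tau z_j}.
  \]
  The parameters $(c_j,z_j)_j$ tend to $\theta_0$ uniformly in $\lambda$.
  So the points $\tau z_j$ are distinct and tend to the origin, and the
  weights are nonzero. By construction, $\nu_\tau(\lambda)$ agrees with
  $\lambda$ on $\Pi_d$. If $g$ is entire and its Taylor polynomial of
  degree $d$ is zero, then $\lambda(g) = 0$ and
  $\nu_\tau(\lambda)(g)$ is bounded by a constant times $\tau^{1/2}$,
  uniformly in $\lambda \in B$. This proves the claim.
\end{proof}

\end{document}
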